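\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{df}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\Al}{\mathcal A}
\newcommand{\Bl}{\mathcal B}
\newcommand{\Ul}{\mathcal U}
\newcommand{\I}{\mathrm I}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\title{Dobrushin's Uniqueness Theorem for\\ Quantum Spin Lattice Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A classical lattice system has only one Gibbs state at high temperature if its translation covariant potential satisfies $\sum_{X\ni0}(|X|-1)\|\Phi(X)\|<\infty$. The known general criteria for quantum systems need a weight exponential in $|X|$ instead.

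Our main result is that the linear weight suffices in the quantum case too. Above a temperature which is a universal multiple of this sum, the KMS state is unique and its correlations are summable. The one-site terms and the dimensions of the spins are arbitrary, and no rate of decay in space is assumed.

We measure a Hamiltonian through its derivation and the conditional expectations of the tracial state, following Araki and Moriya, and extend this way of measuring to non-unitary changes of frame. An iteration then gives a quasi-local unitary transformation after which local operators have a bounded evolution in imaginary time.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

This paper is concerned with the absence of phase transitions in quantum spin lattice systems at high temperature.

Let $\Gamma$ be a countable set with a full matrix algebra $\Al_x$ at each site. We write $\Al(\I)$ for the tensor product over $\I\subset\Gamma$, and $\Al=\Al(\Gamma)$. A potential $\Phi$ assigns a self-adjoint $\Phi(X)\in\Al(X)$ to each finite non-empty $X$. Put
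\begin{equation}
\label{eq:Dnorm}
\|\Phi\|_D=\sum_{n\ge2}(n-1)\,\sup_{x\in\Gamma}\sum_{X\ni x,\ |X|=n}\|\Phi(X)\|.
\end{equation}
For a translation covariant potential on $\Z^\nu$ this is Dobrushin's seminorm $\sum_{X\ni0}(|X|-1)\|\Phi(X)\|$. If it is finite, the Hamiltonians $H_\Lambda=\sum_{X\subset\Lambda}\Phi(X)$ define a dynamics $\alpha_t$ of $\Al$ (Proposition~\ref{pro:dyn}).

For classical systems, $\beta\|\Phi\|_D<1$ implies uniqueness of the Gibbs state \cite{Dob,Sim} and summability of its correlations \cite{Gro,Fol}. The question is whether $\|\Phi\|_D$ controls a high temperature region for quantum systems as well.

The standard quantum theorems (\cite[Proposition 6.2.45]{BR}, \cite{FU}) assume that $\sum_{X\ni x}e^{\lambda|X|}\|\Phi(X)\|$ is bounded, with $\lambda$ depending on the dimension of the spin. Drago, Pettinari and van de Ven \cite{DPV} removed the dependence on the dimension. Their weight is $(3e^\varepsilon)^{|X|-1}$, times a factor exponential in the one-site terms unless these commute with the interaction. Another line of work proves contraction properties, also named after Dobrushin, for quantum Markov semigroups \cite{MZ,RFA,BLMT,BD}. For local Hamiltonians it has reached thresholds independent of the one-site terms \cite{BMT,RF}. Bergamaschi \cite{Ber} treats $k$-body interactions with no geometry, for $\beta$ exponentially small in $k$. As far as we know, every earlier criterion for general non-commuting potentials without a rate of spatial decay needs a bound on $|X|$ or an exponential weight.

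There is a reason for the exponential weight. Convergent expansions give analyticity in the potential, and this fails without such a weight even classically \cite{DM,EF}. Dobrushin's proof avoids expansions by conditioning on the neighbouring spins, which cannot be done in a quantum state. The usual substitute, the operator $e^{-\beta H_\Lambda/2}Ae^{\beta H_\Lambda/2}$, need not remain bounded, because a term on $n$ sites can change the energy by an amount of order $n$.

We answer the question by the following two theorems.

\begin{thmA}
There is a universal constant $c>0$ with the following property. If $\beta>0$ and $\beta\|\Phi\|_D\le c$, then $\Al$ has exactly one $(\alpha_t,\beta)$-KMS state $\omega$. It is the limit of the Gibbs states of $H_\Lambda$ as $\Lambda\nearrow\Gamma$.
\end{thmA}

Let $E_\I$ be the conditional expectation onto $\Al(\I)$ which preserves the tracial state $\tau$, and let $\partial_x(A)=\|A-E_{\{x\}^c}(A)\|$.

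\begin{thmB}
Under the same assumption there is a non-negative matrix $(D_{xy})$, with row and column sums bounded by a universal constant, such that
\[
|\omega(AB)-\omega(A)\omega(B)|\le\sum_{x,y}\partial_x(A)\,D_{xy}\,\partial_y(B)\qquad(A,B\in\Al).
\]
\end{thmB}

\begin{rem}
Nothing is assumed about the terms $\Phi(\{x\})$ or the dimensions of the $\Al_x$. As an example, one may put an arbitrary term of norm $\ell^{-2\nu-2}$ on every cube of side $\ell$ in $\Z^\nu$. All exponentially weighted norms are then infinite. Our constant $c$ is very small, and we do not obtain the classical value $1$.
\end{rem}

Our starting point is an idea of Araki and Moriya \cite{AM}. They regard the derivation as the primary object and measure it by the one-point energy $H-E_{\{x\}^c}(H)$. The commuting squares $E_\I E_{\mathrm J}=E_{\I\cap\mathrm J}$ then replace all estimates of individual terms of a potential. We need this because the transformations below are not controlled term by term, whereas their effect on derivations can be controlled.

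The proof has four steps.

\smallskip\noindent
(1) The seminorm of \cite{AM} is extended to a scale of analytic seminorms (\S\ref{sec:frames}, \S\ref{sec:norms}).\\
(2) The terms of $\Phi$ are switched on in order of increasing size. At each stage a unitary transformation removes the part which transfers much energy (\S\ref{sec:normal}).\\
(3) The resulting normal form yields commuting quasi-local idempotents, one for each site, and they satisfy a covariance inequality (\S\ref{sec:idem}).\\
(4) The vector of every KMS state is asymptotically annihilated by these idempotents, and this determines the state (\S\ref{sec:KMS}).

\smallskip
Several ingredients come from elsewhere. Lemma~\ref{lem:flow} is a form of the Lieb--Robinson argument \cite{LR}. Definition~\ref{df:norm} is modelled on complex interpolation \cite{Cal}. Iteration with smoothing goes back to Moser \cite{Mos}; see \cite{ADHH} for iterated unitary transformations of spin systems and \cite{HW} for Gaussian time averages. Lemma~\ref{lem:HS} is an argument of Helffer--Sj\"ostrand type \cite{HS}. It is close to the pairwise influence criterion of \cite{Ber}, where the imaginary time evolution is bounded by a cluster expansion. The main new point is Step (2).

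The letter $C$ denotes universal constants, which may change from line to line.

\section{Conditional Expectations and Frames}
\label{sec:frames}

\subsection{Oscillations}

Let $\Bl_x=\Al_x\otimes\Al_x^{\rm op}$, the algebra of all linear maps of the Hilbert--Schmidt space $\Al_x$. For a finite volume $\Lambda$ we regard $\Al(\Lambda)$ as a subalgebra of $\Bl(\Lambda)=\bigotimes_{x\in\Lambda}\Bl_x$, and define $E_\I$ and $\partial_x$ on $\Bl(\Lambda)$ as before. The map $E_\I$ is the average of $\Ad u$ over products $u$ of one-site unitaries outside $\I$. From $E_\I E_{\mathrm J}=E_{\I\cap\mathrm J}$ we get, by telescoping,
\begin{equation}
\label{eq:tele}
\|B-E_\I(B)\|\le\sum_{y\notin\I}\partial_y(B).
\end{equation}

In $\Bl(\Lambda)\otimes\Bl(\Lambda)$ we write $B$ for $B\otimes1$ and $B'$ for $1\otimes B$. Let $S_x$ be the self-adjoint unitary which exchanges the two copies of the site $x$. It commutes with $E_{\{x\}^c}(B)=(\mathrm{id}\otimes\tau)(S_xBS_x)$. Hence
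\begin{equation}
\label{eq:flip}
\partial_x(B)\le\|[B,S_x]\|\le2\partial_x(B).
\end{equation}

By a \emph{matrix} we mean an array $L=(L_{xy})_{x,y\in\Gamma}$ of non-negative numbers. We denote by $\|L\|$ the supremum of all its row and column sums. This norm is submultiplicative. Inequalities between matrices, and between vectors such as $\partial(B)=(\partial_x(B))_x$, are meant entrywise.

\subsection{Frames}

A \emph{frame} is an invertible element $Q$ of $\Bl(\Lambda)$. For $V\in\Al(\Lambda)$ put
\begin{gather*}
S_x(Q)=QS_xQ^{-1},\qquad d_x(Q,\tilde Q)=\|S_x(Q)-S_x(\tilde Q)\|,\\
v^V_x(Q)=Q[V,S_x]Q^{-1}=\frac{d}{d\theta}S_x(Qe^{\theta V})\Big|_{\theta=0}.
\end{gather*}
The distance of two frames means $\max_xd_x$. Let $\Ul_r$ be the set of frames at distance less than $r$ from some unitary. On $\Ul_r$ we have $\|S_x(Q)\|\le1+r$. With $S_X(Q)=\prod_{x\in X}S_x(Q)$,
\begin{equation}
\label{eq:word}
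QBQ^{-1}=S_X(Q)\,B'\,S_X(Q)\qquad(B\in\Bl(X)).
\end{equation}

Our operators depend on $\Lambda$, and sometimes on further parameters. We treat such a family as one object. \emph{All constants and matrices are to be the same for all members of the family.}

\begin{df}
We write $|V|_r\le a$ if there is a matrix $L$ with $\|L\|\le a$ such that, for all $x\in\Lambda$ and $Q,\tilde Q\in\Ul_r$,
\begin{equation}
\label{eq:plain}
\|v_x^V(Q)\|\le ar,\qquad
\|v_x^V(Q)-v_x^V(\tilde Q)\|\le\sum_yL_{xy}\,d_y(Q,\tilde Q).
\end{equation}
\end{df}

At $Q=1$ the first quantity is, by (\ref{eq:flip}), the norm of the one-point energy of \cite{AM} up to a factor $2$. If $u$ is a product of one-site unitaries, then $uu'$ commutes with $S_x$, so that
\begin{equation}
\label{eq:onsite}
S_x(Qu)=u'^*S_x(Q)u',\qquad v_x^{uVu^*}(Q)=u'\,v_x^V(Qu)\,u'^*.
\end{equation}
Thus $Q\mapsto Qu$ preserves each $d_x$ and $\Ul_r$. The bounds (\ref{eq:plain}) therefore pass from $V$ to $uVu^*$ and to $E_\I(V)$, with the same matrix. They also pass to $V^*$, because $S_x(Q^{*-1})=S_x(Q)^*$ and $v_x^{V^*}(Q)=-v_x^V(Q^{*-1})^*$.

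Let $V=\sum_XV_X$ with $V_X\in\Al(X)$. By (\ref{eq:word}), the contribution of $X\ni x$ to $v_x^V(Q)$ is a difference of two products. Each has $2|X|+1$ factors $S_y(Q)$ with $y\in X$, and no $y$ occurs more than three times. Hence on $\Ul_r$, or on the unitaries with $r=0$,
\begin{equation}
\label{eq:local}
\|v_x^V\|\le2\sum_{X\ni x}e^{3r|X|}\|V_X\|,\quad\text{and we may take}\quad
L_{xy}=6\sum_{X\ni x,y}e^{3r|X|}\|V_X\|.
\end{equation}

\subsection{Flows}

We say that a path of frames has generator $Z(t)$ if $\dot Q=QZ$. Generators are assumed piecewise continuous.

\begin{lem}
\label{lem:flow}
Let $Q(t)$ and $\tilde Q(t)$, $t\ge0$, be paths in $\Ul_r$ with generators $Z$ and $\tilde Z$. Suppose $|Z|_r\le a$ with matrix $L$, and $\|v_x^{Z-\tilde Z}(\tilde Q(t))\|\le\sigma_x$. Then $Q(t)$ moves with speed at most $ar$, and
\begin{equation}
\label{eq:gronwall}
d(Q(t),\tilde Q(t))\le e^{tL}\bigl(d(Q(0),\tilde Q(0))+t\sigma\bigr).
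\end{equation}
The bound (\ref{eq:gronwall}) persists if $ik$ is added to both generators, where $k$ is a self-adjoint sum of one-site operators.
\end{lem}

\begin{proof}
We have $\frac d{dt}S_x(Q(t))=v_x^{Z}(Q(t))$. This bounds the speed, and shows that the vector $d$ grows at rate at most $Ld+\sigma$. Iterating the integral form of this inequality gives (\ref{eq:gronwall}). For the last statement, multiply both paths by $e^{-itk}$ on the right. The generators become $e^{itk}Ze^{-itk}$ and $e^{itk}\tilde Ze^{-itk}$, and (\ref{eq:onsite}) gives the same rate.
\end{proof}

\begin{lem}
\label{lem:push}
Let $g=g(1)$ for a path with $g(0)=1$ and generator $Z$, $|Z|_r\le1/8$. If $|V|_r\le a$, then $|gVg^{-1}|_{r/2}\le12a$, with a matrix depending only on $a$ and the matrices of $Z$ and $V$.
\end{lem}

\begin{proof}
The element $g^{-1}$ is reached with the generator $-Z(1-t)$. Let $Q\in\Ul_{r/2}$ and $|\theta|\le1/(8a)$. Each of the three paths in
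\[
Q\to Qg\to Qge^{\theta V}\to Qge^{\theta V}g^{-1}
\]
has length at most $r/8$, so all stay in $\Ul_r$. The entire function $\theta\mapsto S_x(Qge^{\theta V}g^{-1})$ therefore differs from $S_x(Q)$ by at most $3r/8$. By (\ref{eq:gronwall}) it is Lipschitz in $Q$ with a matrix of norm at most $e^{3/8}$. Its derivative at $0$ is $v_x^{gVg^{-1}}(Q)$, and Cauchy's estimate gives the bounds $3ar$ and $8e^{3/8}a\le12a$.
\end{proof}

\begin{lem}
\label{lem:comm}
Suppose $d(Ug,\tilde Ug)\le M\,d(U,\tilde U)$ for all unitary $U,\tilde U$. Then
$\|[B,S_x(g)]\|\le4(M\partial(B))_x$ for $B\in\Bl(\Lambda)$. If $g$ is unitary, then $\partial(g^*Bg)\le4M\partial(B)$.
\end{lem}

\begin{proof}
For self-adjoint $B$ take $U=e^{itB}$, $\tilde U=1$, divide by $t\to0$ and use (\ref{eq:flip}). For general $B$ add the bounds for the real and imaginary parts. The second statement follows from the first and (\ref{eq:flip}).
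\end{proof}

\begin{pro}
\label{pro:dyn}
If $\|\Phi\|_D<\infty$, then $\alpha_t^\Lambda(A)=e^{itH_\Lambda}Ae^{-itH_\Lambda}$ converges in norm as $\Lambda\nearrow\Gamma$, locally uniformly in $t$. The limit $\alpha_t$ is a strongly continuous group of automorphisms.
\end{pro}

\begin{proof}
For $\Lambda_1\subset\Lambda$, compare the unitary groups of $H_\Lambda$ and of $H_{\Lambda_1}+\sum_{x\in\Lambda\setminus\Lambda_1}\Phi(\{x\})$. The proof of (\ref{eq:gronwall}) uses the Lipschitz bound only along the two paths. So it applies with $L$ from (\ref{eq:local}) at $r=0$, where $\|L\|\le12\|\Phi\|_D$, and with
\[
\sigma_y=2\sum\{\|\Phi(X)\|;\ X\ni y,\ |X|\ge2,\ X\not\subset\Lambda_1\}.
\]
This vector is bounded and tends to $0$ entrywise as $\Lambda_1\nearrow\Gamma$, hence so does $e^{|t|L}\sigma$. By (\ref{eq:word}), $\alpha_t^\Lambda(A)$ is a Cauchy net for local $A$. The rest follows by density.
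\end{proof}

\section{Analytic Seminorms}
\label{sec:norms}

\subsection{Basic Properties}

Let $\Sigma=\{w\ne0;\ |\arg w|<\pi/3\}$. It is a convex cone on which $|w|\le2\re w$.

\begin{df}
\label{df:norm}
We denote by $\|V\|_r$ the infimum of all $a$ for which there is a holomorphic $f:\Sigma\to\Al(\Lambda)$ with $f(r)=V$ and $|f(w)|_{|w|}\le a$ on $\Sigma$, the matrix being independent of $w$. We call $f$ an extension of $V$.
\end{df}

Scalars do not affect (\ref{eq:plain}), so we always take $\tau(f(w))=\tau(V)$. Then (\ref{eq:tele}) and (\ref{eq:flip}) give
\begin{equation}
\label{eq:size}
\|f(w)-\tau(V)\|\le|\Lambda|\,a\,|w|.
\end{equation}
For self-adjoint $V$ we take $f(\bar w)=f(w)^*$, by averaging $f(w)$ with $f(\bar w)^*$.

\begin{lem}
\label{lem:basic}
{\rm(1)} $\|\cdot\|_r$ is a seminorm, and $\|V\|_\rho\le(r/\rho)\|V\|_r$ for $\rho\le r$.\\
{\rm(2)} The infimum is attained, and $\|\cdot\|_r$ is lower semicontinuous under convergence of each member of a family.\\
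{\rm(3)} If $V=\sum_{|X|\le n}V_X$ with $V_X\in\Al(X)$, then
\[
\|V\|_r\le12e^{6rn}\sup_x\sum_{X\ni x}\max(|X|,1/r)\,\|V_X\|.
\]
\end{lem}

\begin{proof}
(1) Add extensions and matrices. For the inequality use $f(wr/\rho)$.

(2) Pass to a subsequence along which the matrices converge entrywise, and use Fatou's lemma. For each member of the family, (\ref{eq:size}) and Montel's theorem give a limit of the extensions. The bounds (\ref{eq:plain}) involve finite sums and pass to the limit.

(3) Take $f(w)=\frac{2w}{w+r}\sum_Xe^{-6(w-r)|X|}V_X$. Apply (\ref{eq:local}), using $|2w/(w+r)|\le2\min(1,|w|/r)$ and $3|w|\le6\re w$.
\end{proof}

By (1) and (2), integrals and series obey the triangle inequality in $\|\cdot\|_r$. We use this, and the inequality in (1), without further mention.

\begin{lem}
\label{lem:complex}
If $g=g(1)$ for a path with $g(0)=1$ and generator $Z$, $\|Z\|_r\le1/8$, then $\|gVg^{-1}\|_{r/2}\le12\|V\|_r$. Furthermore,
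\[
\|[G,V]\|_{r/2}\le C\|G\|_r\|V\|_r,\qquad
\|e^{G}Ve^{-G}-V\|_{r/2}\le C\|G\|_r\|V\|_r,
\]
the second provided that $\|G\|_r\le1/16$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:basic}(2) we may take $Z$ piecewise constant. Replace its values and $V$ by their extensions at the point $2w$, and apply Lemma~\ref{lem:push} for each $w$. This proves the first bound. By Cauchy's formula, the $n$-th Taylor coefficient of $\zeta\mapsto e^{\zeta G}Ve^{-\zeta G}$ then has seminorm at most $12(8\|G\|_r)^n\|V\|_r$ at radius $r/2$. The other two bounds follow.
\end{proof}

\subsection{Unitary Transformations}

Lemma~\ref{lem:complex} requires $g$ to move frames by less than $r$. For unitary $g$ no such condition is needed.

We say that $G$ is \emph{of type $(r,a)$} if it is a finite sum $G=k+\sum_nG_n$ of self-adjoint operators, where $k$ is a sum of one-site operators and $\sum_n\|G_n\|_{\rho_n}\le a$ for some $\rho_n\ge r$.

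\begin{lem}
\label{lem:real}
Let $g=e^{iG_1}\cdots e^{iG_m}$ with $G_l$ of type $(\mu_l\rho,a_l)$. Suppose that
\[
\nu_l=1+4\sum_{n\le l}a_n\mu_n\le\mu_l/2\qquad(1\le l\le m).
\]
Then $\|gVg^*\|_\rho\le6\nu_m^4\|V\|_{2\nu_m\rho}$. In particular, if each $G_l$ is of type $(r,a_l)$ and $\sum_la_l\le1/32$, then
\begin{equation}
\label{eq:single}
\|gVg^*\|_{r/8}\le C\|V\|_r.
\end{equation}
\end{lem}

\begin{proof}
\underline{Step 1.} Let $G$ be of type $(r,a)$, and let $f_n$ be an extension of $G_n$ with constant $b_n=\|G_n\|_{\rho_n}$. Put $F(w)=\sum_nf_n(\rho_n-r+w)$. Then $F(r)=G-k$. Since $|\rho_n-r+w|\ge|w|$, the operator $F(w)$ satisfies the Lipschitz bound of (\ref{eq:plain}) on $\Ul_{|w|}$ with a fixed matrix of norm at most $a$. We claim that
\begin{equation}
\label{eq:imag}
\|[\im F(w),S_x]\|\le3a|w|.
\end{equation}
Indeed, $\varphi(z)=[f_n(z),S_x]$ has norm at most $b_n|z|$. For $|\arg z|\le\pi/6$, Cauchy's estimate on the disc of radius $|z|/2$ bounds its derivative by $3b_n$. Elsewhere $|z|\le2|\im z|$. In both cases $\|\varphi(z)-\varphi(\bar z)\|\le6b_n|\im z|$, and (\ref{eq:imag}) follows.

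\underline{Step 2.} Let $k_l$ and $F_l$ belong to $G_l$, and write $\nu=\nu_m$. Let $f$ be an extension of $V$ at radius $2\nu\rho$ with constant $a$. Put
\[
\hat g=e^{i(k_1+F_1(\mu_1w))}\cdots e^{i(k_m+F_m(\mu_mw))},\qquad\hat V=f(2\nu w).
\]
Then $\hat g\hat V\hat g^{-1}$ is holomorphic in $w$ and equals $gVg^*$ at $w=\rho$. Since $\nu_{l-1}\le(1-8a_l)\nu_l$, with $\nu_0=1$, we have $\exp(\sum a_l)\le\nu$.

Let $Q$ be at distance less than $|w|$ from a unitary $U$. Move $Q$ along the factors of $\hat g$. Move $U$ along the same factors with $F_l$ replaced by $\re F_l$, so that it remains unitary. By the proof of Lemma~\ref{lem:flow} and (\ref{eq:imag}), the distance grows during the $l$-th factor at rate at most $4a_l\mu_l|w|$, as long as it is below $\mu_l|w|$. Hence it stays below $\nu_l|w|$.

Next multiply by $e^{\theta\hat V}$ with $|\theta|\le(4\nu^2a)^{-1}$. This moves the frame by at most $|w|/(2\nu)$, inside $\Ul_{2\nu|w|}$. Finally return along $\hat g^{-1}$. By (\ref{eq:gronwall}) the return path stays within $|w|/2$ of the outward path, so its $l$-th part lies in $\Ul_{\mu_l|w|}$.

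Thus $S_x(Q\hat ge^{\theta\hat V}\hat g^{-1})$ differs from $S_x(Q)$ by at most $|w|/2$. It is Lipschitz in $Q$ with a matrix, independent of $w$, of norm at most $\nu^2e^{1/4}$. Cauchy's estimate in $\theta$ gives $|\hat g\hat V\hat g^{-1}|_{|w|}\le6\nu^4a$. For (\ref{eq:single}) take $\mu_l=8$, so that $\nu\le2$.
\end{proof}

\subsection{Smoothing}

\begin{lem}
\label{lem:smooth}
There is a universal constant $C_0$ such that the following holds. For every self-adjoint traceless $R$ with $\|R\|_r\le a$ there is a self-adjoint traceless $R^\flat$ with
\[
\|R-R^\flat\|_{r/4}\le2^{-9}a,\qquad
\|R^\flat\|_\rho\le a\exp(C_0\rho^2/r^2)\quad(\rho\ge r).
\]
\end{lem}

\begin{proof}
Let $f$ be an extension of $R$. We first show that
\begin{equation}
\label{eq:values}
\|f(z)\|_{t/2}\le8a|z|/t\qquad(t>0,\ z\in t+\overline\Sigma).
\end{equation}
Use the extension $w\mapsto\frac{2w}{w+t/2}f(z-t+2w)$. The argument of $f$ lies in $\Sigma$, and its modulus lies between $|w|$ and $|z|+2|w|$. The prefactor has modulus at most $2\min(1,2|w|/t)$. This gives (\ref{eq:values}).

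Let $\mathcal C_t$ be the contour $z=t+ye^{\pm i\pi/3}$, $y\ge0$, oriented upwards. For $0<\varepsilon\le1$ put
\[
R^\flat=\int_{\mathcal C_t}\chi(z)f(z)\,dz,\qquad
\chi(z)=\frac1{i\varepsilon r\sqrt\pi}\exp\frac{(z-r)^2}{\varepsilon^2r^2}.
\]
On $\mathcal C_t$ we have $\re(z-r)^2\le2(t-r)^2-y^2/4$. By (\ref{eq:size}) and Cauchy's theorem, the integral converges and does not depend on $t>0$. It is self-adjoint and traceless. Turning the contour to the vertical shows that $\int\chi\,dz=1$.

For $z\in r+\overline\Sigma$, the circle of radius $r/4$ about $z$ lies in $r/2+\overline\Sigma$. So (\ref{eq:values}) gives $\|df/dz\|_{r/4}\le Ca|z|/r^2$. On $\mathcal C_r$ we obtain $\|f(z)-R\|_{r/4}\le Ca\,y(r+y)/r^2$, and therefore $\|R^\flat-R\|_{r/4}\le C\varepsilon a$. Fix $\varepsilon$ with $C\varepsilon\le2^{-9}$. Using $\mathcal C_{2\rho}$ and (\ref{eq:values}) instead, we get $\|R^\flat\|_\rho\le Ca\exp(8\rho^2/(\varepsilon r)^2)$.
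\end{proof}

\section{Normal Form}
\label{sec:normal}

From now on we absorb $\beta$ into $\Phi$, so that $\beta=1$. We also take each $\Phi(X)$ traceless, which at most doubles $\|\Phi\|_D$. Put
\[
H=H_\Lambda,\qquad h=\sum_{x\in\Lambda}\Phi(\{x\}),\qquad q=256,\qquad r_j=q^{-j},\qquad r_j'=r_j/16=16r_{j+1}.
\]
The letter $s$ always denotes a parameter in $[-1,1]$, and expressions containing it are regarded as families.

\subsection{Removal of Large Energy Transfer}

\begin{pro}
\label{pro:step}
There are universal constants $K\ge1$ and $b_0>0$ such that the following holds. Let $V_0,\dots,V_{j-1}$ be self-adjoint, let $N_n=h+\sum_{l<n}V_l$, and suppose that
\[
\sum_{l<j}\|e^{-sN_l}V_le^{sN_l}\|_{r_l'}\le b_0.
\]
Let $R$ be self-adjoint and traceless with $\|R\|_{r_j}\le a$. Then there are self-adjoint traceless $V,G,F$ with $R+i[G,N_j]=V+F$ and
\[
\|e^{-sN_j}Ve^{sN_j}\|_{r_j'}\le Ka,\qquad\|G\|_{r_j'}\le Ka,\qquad\|F\|_{r_j'}\le a/64.
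\]
\end{pro}

A single time average with $N_j$ would have to extend over a time growing with $j$, and would cost too much radius. We average with $N_0,\dots,N_j$ in turn, the earlier averages being concentrated on very short times.

\begin{proof}
Let $\Xi=4q^2$, $T=(3\Xi+1)^{1/2}$, $C_1=8(C_0+1)$ and $p_n=p\,\Xi^{j-n}$. The universal constant $p\ge8C_1$ is fixed in Step 3. We require $b_0T\le1/32$. Let $m_n$ be the probability measure proportional to $e^{-p_nt^2}dt$, on $\R$ for $n=0$ and on $[-T,T]$ for $1\le n\le j$. With $\alpha^n_z=\Ad e^{izN_n}$ and $R^\flat$ from Lemma~\ref{lem:smooth}, define
\[
Y_{-1}=R^\flat,\qquad Y_n=\int\alpha_t^n(Y_{n-1})\,m_n(dt),\qquad V=Y_j.
\]
For $n\ge1$ the operator $tN_n$ is of type $(16r_n,b_0|t|)$. The operator $tN_0$ is of type $(r,0)$ for all $r$ and $t$.

\underline{Step 1.} We show that
\begin{equation}
\label{eq:Yreal}
\|Y_n\|_\rho\le2a\exp(C_1\rho^2/r_j^2)\qquad(-1\le n\le j,\ r_j\le\rho\le r_n).
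\end{equation}
For $n=-1$ this is Lemma~\ref{lem:smooth}. For $n\ge0$, $Y_n$ is the average of $gR^\flat g^*$ with $g=e^{it_nN_n}\cdots e^{it_0N_0}$. Apply Lemma~\ref{lem:real}, giving the factor $e^{it_lN_l}$ the weight $\mu=8\cdot2^{n-l}$. This is allowed, because $\mu\rho\le16r_l$ and the corresponding $\nu$ is at most $1+64b_0T\,2^{n-l}\le\mu/2$. The final $\nu$ is at most $1+u$, where
\[
u=\sum_{l=1}^n2^{n-l}|t_l|,\qquad u^2\le2\sum_{l=1}^n8^{n-l}t_l^2.
\]
Since $6\nu^4\le e^{4\nu^2}$, Lemma~\ref{lem:smooth} gives
\[
\|gR^\flat g^*\|_\rho\le a\,e^{\eta(1+u^2)},\qquad\eta=C_1\rho^2/r_j^2\le p_n/8.
\]
For $0\le\xi\le1/4$ we have $\int e^{\xi p_lt^2}m_l(dt)\le(1-\xi)^{-1/2}\le e^\xi$, since truncation only lowers the mean of an increasing function of $|t|$. Here $\xi=2\eta8^{n-l}/p_l\le2^{l-n-2}$. So the mean of $e^{\eta u^2}$ is at most $e^{1/2}$, which proves (\ref{eq:Yreal}).

\underline{Step 2.} We have $Y_n-Y_{n-1}=i[G^{(n)},N_n]$ with
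\[
G^{(n)}=-\int m_n(dt)\int_0^t\alpha^n_{t_1}(Y_{n-1})\,dt_1.
\]
Also $\int|t|\,m_n(dt)\le p_n^{-1/2}\le(2q)^{n-j}$. By (\ref{eq:single}) and (\ref{eq:Yreal}) with $\rho=r_j$,
\[
\|G^{(n)}\|_{r_j/8}\le C(2q)^{n-j}a.
\]
Put $G=\sum_{n=0}^jG^{(n)}$. Then $\|G\|_{r_j'}\le Ca$, and the required identity holds with
\[
F=R-R^\flat+\sum_{n=0}^ji[G^{(n)},N_j-N_n].
\]
Since $\|N_j-N_n\|_{r_j/8}\le q^{j-n}b_0$, Lemma~\ref{lem:complex} gives $\|F\|_{r_j'}\le a/128+Cb_0a$. This is at most $a/64$ for small $b_0$.

\underline{Step 3.} Let $\iota_n=\|\alpha^n_{is}(Y_n)\|_{r_n'}$. We prove $\iota_n\le ae^{3p_n}$ by induction. In
\[
\alpha_{is}^n(Y_n)=\int\alpha^n_{t+is}(Y_{n-1})\,m_n(dt)
\]
we move the path of $z=t+is$ to the real axis. There the weight $e^{-p_n(z-is)^2}$ has modulus at most $e^{p_n}e^{-p_nz^2}$. By (\ref{eq:single}) and (\ref{eq:Yreal}) with $\rho=r_n$, the integral over the real axis has seminorm at most $Cae^{2p_n}$ at radius $r_n'$. For $n=0$ there is no other contribution.

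For $n\ge1$ there are also two vertical segments at $\re z=\pm T$. The operator $e^{-sN_n}e^{sN_{n-1}}$ is reached with the generator $-s\,\alpha^{n-1}_{ist}(V_{n-1})$, $0\le t\le1$, whose seminorm at radius $r'_{n-1}$ is at most $b_0$. Lemma~\ref{lem:complex} therefore gives $\|\alpha^n_{is}(Y_{n-1})\|_{r_n}\le C\iota_{n-1}$. By (\ref{eq:single}),
\[
\|\alpha^n_{\pm T+is}(Y_{n-1})\|_{r_n'}\le C\iota_{n-1}\le Cae^{3\Xi p_n}.
\]
On the vertical segments the normalized weight is at most $p_n^{1/2}e^{-(T^2-1)p_n}=p_n^{1/2}e^{-3\Xi p_n}$. Altogether
\[
\iota_n\le Ca\bigl(e^{2p_n}+p_n^{1/2}\bigr)\le ae^{3p_n},
\]
if $p$ is a large enough universal constant. For $n=j$ we obtain $\iota_j\le e^{3p}a$.
\end{proof}

\subsection{Iteration}

\begin{thm}
\label{thm:normal}
For every $b>0$ there is $c(b)>0$ such that the following holds if $\|\Phi\|_D\le c(b)$. There are self-adjoint $V_j,G_j\in\Al(\Lambda)$, $j\ge0$, such that, with
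\[
N_j=h+\sum_{l<j}V_l,\qquad W_j=e^{iG_{j-1}}\cdots e^{iG_0},
\]
we have
\begin{equation}
\label{eq:normal}
\sum_j\|e^{-sN_j}V_je^{sN_j}\|_{r_j'}\le b,\qquad\sum_j\|G_j\|_{r_j'}\le b.
\end{equation}
In each volume the limits $N=\lim N_j$ and $W=\lim W_j$ exist, and $WHW^*=N$.
\end{thm}

\begin{proof}
We may decrease $b$, and take $b\le b_0$. Let $H_j$ be the sum of the $\Phi(X)$ with $X\subset\Lambda$ and $|X|\le q^j$. By Lemma~\ref{lem:basic}(3) and (\ref{eq:Dnorm}), the numbers $\epsilon_j=\|H_{j+1}-H_j\|_{8r_{j+1}}$ satisfy
\[
\sum_j\epsilon_j\le C\|\Phi\|_D.
\]
This is the place where the linear weight enters.

Put $R_j=W_jH_jW_j^*-N_j$ and $a_j=\|R_j\|_{r_j}$. Since $H_0=h$, we have $R_0=0$. Suppose that $V_l$ and $G_l$ have been obtained from Proposition~\ref{pro:step} for $l<j$, and that
\begin{equation}
\label{eq:ind}
K(a_0+\dots+a_j)\le b.
\end{equation}
Apply the proposition to $R_j$ to obtain $V_j,G_j,F_j$. Then $Y=i[G_j,N_j]=V_j+F_j-R_j$ satisfies $\|Y\|_{r_j'}\le CKa_j$. From $e^{iG_j}N_je^{-iG_j}=N_j+\int_0^1\Ad e^{itG_j}(Y)\,dt$ we get
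\begin{align*}
R_{j+1}=F_j&+\int_0^1(\Ad e^{itG_j}-\mathrm{id})(Y)\,dt+(\Ad e^{iG_j}-\mathrm{id})(R_j)\\
&+W_{j+1}(H_{j+1}-H_j)W_{j+1}^*.
\end{align*}
Estimate the second and third terms by Lemma~\ref{lem:complex}. Estimate the last by (\ref{eq:single}), noting that $G_l$ is of type $(8r_{j+1},Ka_l)$ for $l\le j$. We obtain
\[
a_{j+1}\le\tfrac14a_j+CK^2a_j^2+C\epsilon_j\le\tfrac12a_j+C\epsilon_j,
\]
provided that $CKb\le1/4$. Summation gives $a_0+\dots+a_{j+1}\le C\|\Phi\|_D$. For small $c(b)$ this is (\ref{eq:ind}) for $j+1$. The induction continues, and (\ref{eq:normal}) follows.

The operators $V_j,G_j,R_j$ are traceless, so their operator norms are summable in each volume by (\ref{eq:size}). Since $H_j=H$ for large $j$, the last assertion follows.
\end{proof}

\section{Commuting Idempotents}
\label{sec:idem}

\subsection{Covariance Inequality}

\begin{lem}
\label{lem:HS}
Let $e_x$, $x\in\I$, be finitely many commuting idempotents on a finite-dimensional Hilbert space, and let $P$ be the orthogonal projection onto their common kernel. Suppose $\|[e_x,e_y^*]\|\le\kappa_{xy}$ for $x\ne y$, where $\|\kappa\|\le1/2$. Put $\hat\kappa=\sum_{n\ge0}\kappa^n$. Then
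\[
|\langle\xi_1,(1-P)\xi_2\rangle|\le\sum_{x,y\in\I}\|e_x\xi_1\|\,\hat\kappa_{xy}\,\|e_y\xi_2\|.
\]
\end{lem}

\begin{proof}
The range of $\sum_ye_y^*e_y$ is that of $1-P$. So $(1-P)\xi_2=\sum_ye_y^*\eta_y$ with $\eta_y=e_y\eta$ for some vector $\eta$. Apply $e_x$, pair with $\eta_x$, and use $e_x\eta_y=e_y\eta_x$:
\[
\langle\eta_x,e_x\xi_2\rangle=\|e_x^*\eta_x\|^2+\sum_{y\ne x}\Bigl(\|e_y\eta_x\|^2+\langle\eta_x,[e_x,e_y^*]\eta_y\rangle\Bigr).
\]
Since $\langle e_x^*\eta_x,\eta_x\rangle=\|\eta_x\|^2$, we have $\|e_x^*\eta_x\|\ge\|\eta_x\|$. Hence $\|\eta_x\|\le\|e_x\xi_2\|+\sum_y\kappa_{xy}\|\eta_y\|$. By iteration, $\|\eta_x\|\le\sum_y\hat\kappa_{xy}\|e_y\xi_2\|$. Finally $\langle\xi_1,(1-P)\xi_2\rangle=\sum_x\langle e_x\xi_1,\eta_x\rangle$.
\end{proof}

\subsection{Locality of the Normal Form}

Let $L$ be the sum of all the matrices belonging to the seminorms in (\ref{eq:normal}), so that $\|L\|\le2b$. Put
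\[
M=\sum_{n\ge0}L^n,\qquad\kappa=512\,(MM^T-1).
\]
We fix a universal $b\le1/8$ for which $\|\kappa\|\le1/2$, and assume $\|\Phi\|_D\le c(b)$. These matrices do not depend on $\Lambda$.

Any product of exponentials of distinct summands of $L$ is bounded by $M$, since each word occurs in it with coefficient at most $1$. Lemmas~\ref{lem:flow} and \ref{lem:comm} therefore give
\begin{equation}
\label{eq:W}
\partial(WAW^*)\le4M\partial(A),\qquad\partial(W^*AW)\le4M\partial(A).
\end{equation}

Put $g=e^{-N/2}e^{h/2}$. It is the limit of $g_j=\gamma_{j-1}\cdots\gamma_0$, where $\gamma_l=e^{-N_{l+1}/2}e^{N_l/2}$ is reached with the generator
\[
Z_l(t)=-\tfrac12e^{-tN_l/2}V_le^{tN_l/2}\qquad(0\le t\le1).
\]
For $\I\subset\Lambda$ and $0\le\lambda\le1$, let $g_j^\lambda$ be obtained by replacing each $Z_l$ with $\lambda Z_l+(1-\lambda)E_\I(Z_l)$. Thus $g_j^1=g_j$ and $g_j^0\in\Al(\I)$. Define
\[
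\sigma^\I_x=4\sum_{y\notin\I}L_{xy}\quad(x\in\I),\qquad\sigma_x^\I=1\quad(x\notin\I).
\]
These numbers are at most $1$, and tend to $0$ for each $x$ as $\I\nearrow\Gamma$.

\begin{lem}
\label{lem:g}
Let $a\in\Bl_x$ with $\|a\|\le1$, and put $\tilde a=g_j^\lambda a(g_j^\lambda)^{-1}$. Then, for $B\in\Bl(\Lambda)$,
\[
\|\tilde a\|\le4,\qquad\|[B,\tilde a]\|\le16(M\partial(B))_x,\qquad\partial_y(\tilde a)\le32M_{xy},\qquad\Bigl\|\frac{d\tilde a}{d\lambda}\Bigr\|\le4(M\sigma^\I)_x.
\]
The first three bounds also hold for $gag^{-1}$.
\end{lem}

\begin{proof}
By (\ref{eq:onsite}), the modified generators satisfy (\ref{eq:plain}) on $\Ul_{r_l'}$ with the same constants $b_l$ and matrices $L^{(l)}$ as $Z_l$, where $\sum b_l\le b$. Start from a unitary and multiply on the right by the factors $j-1,j-2,\dots$ in turn. Up to the end of the factor $l$ the frame has moved by at most $\sum_{n\ge l}b_nr_n'<r_l'$. So each factor acts inside the set where its bounds hold. This is the purpose of the ordering by size. We conclude that $\|S_x(g_j^\lambda)\|\le2$ and that Lemma~\ref{lem:comm} applies to $g_j^\lambda$.

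By (\ref{eq:word}), $\tilde a=S_x(g_j^\lambda)a'S_x(g_j^\lambda)$, which gives the first two bounds. The third follows by letting $B$ run over the unitaries of $\Bl_y$.

Let $u$ be a product of one-site unitaries outside $\I$, and let $Q\in\Ul_{r_l'}$. Then $d_y(Qu,Q)$ vanishes for $y\in\I$ and is at most $4$ otherwise. For $x\in\I$ we have $v_x^{uZ_lu^*}(Q)=v_x^{Z_l}(Qu)$. Averaging over $u$ gives
\[
\|v_x^{Z_l-E_\I(Z_l)}(Q)\|\le4\sum_{y\notin\I}L^{(l)}_{xy}.
\]
For $x\notin\I$ the left side is at most $2b_lr_l'$. The sum of these bounds over $l$ is at most $\sigma_x^\I$. Applying (\ref{eq:gronwall}) to each factor, we get $d(g_j^{\lambda_1},g_j^{\lambda_2})\le|\lambda_1-\lambda_2|M\sigma^\I$, and the fourth bound follows. The statement about $g$ follows by letting $j\to\infty$.
\end{proof}

Let $h_x=\Phi(\{x\})$. Let $n_x\in\Bl_x$ be the projection onto the orthogonal complement of the vector $e^{-h_x/2}\in\Al_x$, and put
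\[
e_x=g\,n_x\,g^{-1}.
\]
These are commuting idempotents. By Lemma~\ref{lem:g}, $\|[e_x,e_y^*]\|\le\kappa_{xy}$ for $x\ne y$. The same holds for $e_x^\lambda=g_j^\lambda n_x(g_j^\lambda)^{-1}$.

\begin{pro}
\label{pro:compare}
Let $\varphi_1,\varphi_2$ be states of $\Bl(\Lambda)$, let $B\in\Bl(\Lambda)$ be self-adjoint, and let $\I\subset\Lambda$. Then
\[
|\varphi_1(B)-\varphi_2(B)|\le C\bigl\langle M\sigma^\I,\hat\kappa M\partial(B)\bigr\rangle
+4^{|\I|+1}\|B\|\sum_{k=1,2}\sum_{x\in\I}\varphi_k(e_x^*e_x)^{1/2}.
\]
\end{pro}

\begin{proof}
It suffices to prove this with $e_x^1$ in place of $e_x$, and to let $j\to\infty$. Let $\psi$ be the GNS vector of $\varphi_k$. Let $P_\lambda$ be the projection onto the common kernel of the $e_x^\lambda$, $x\in\I$. This kernel is the image under $g_j^\lambda$ of the range of $\prod_{x\in\I}(1-n_x)$. So $P_\lambda$ is non-zero and smooth in $\lambda$.

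Since $\|1-e_x^1\|\le4$, the vector $\prod_{x\in\I}(1-e_x^1)\psi$ is within $4^{|\I|}\sum_{x\in\I}\|e_x^1\psi\|$ of $\psi$. Hence the range of $P_1$ contains a unit vector $\psi_1$ within twice this distance of $\psi$. Replacing $\psi$ by $\psi_1$ accounts for the second term of the assertion.

Let $\psi_\lambda$ solve $\dot\psi_\lambda=[\dot P_\lambda,P_\lambda]\psi_\lambda$, which is Kato's parallel transport \cite{Kat}. It is a unit vector with $P_\lambda\psi_\lambda=\psi_\lambda$ and $P_\lambda\dot\psi_\lambda=0$. For $x,y\in\I$ we have
\[
e_x^\lambda\dot\psi_\lambda=-\dot e_x^\lambda\psi_\lambda,\qquad e_y^\lambda B\psi_\lambda=[e_y^\lambda,B]\psi_\lambda.
\]
Lemmas~\ref{lem:HS} and \ref{lem:g} now give
\[
\Bigl|\frac d{d\lambda}\langle\psi_\lambda,B\psi_\lambda\rangle\Bigr|
\le2|\langle\dot\psi_\lambda,(1-P_\lambda)B\psi_\lambda\rangle|
\le128\bigl\langle M\sigma^\I,\hat\kappa M\partial(B)\bigr\rangle.
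\]
As $g_j^0\in\Al(\I)$, the projection $P_0$ represents a minimal projection of $\Bl(\I)$ which does not depend on $k$. So $\langle\psi_0,E_\I(B)\psi_0\rangle$ does not depend on $k$. Finally $\|B-E_\I(B)\|\le\langle\sigma^\I,\partial(B)\rangle$ by (\ref{eq:tele}).
\end{proof}

\section{KMS States}
\label{sec:KMS}

\subsection{Uniqueness}

Let $\omega$ be an $(\alpha_t,1)$-KMS state, with GNS representation $\pi_\omega$ and cyclic vector $\Omega$. We use the standard facts \cite[\S5.3]{BR} that $\Omega$ is separating for $\pi_\omega(\Al)''$ and that its modular operator satisfies $\pi_\omega(\alpha_t(A))\Omega=\Delta^{-it}\pi_\omega(A)\Omega$. With the modular conjugation $J$, define a representation of $\Bl(\Lambda)$ by
\[
\pi_\Lambda(A\otimes B^{\rm op})=\pi_\omega(W^*AW)\,J\pi_\omega(W^*BW)^*J.
\]

\begin{lem}
\label{lem:KMS}
For each $x$, $\|\pi_\Lambda(e_x)\Omega\|\to0$ along any sequence $\Lambda\nearrow\Gamma$.
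\end{lem}

\begin{proof}
For $a\in\Al_x$ put $a^\sharp=e^{-h_x/2}ae^{h_x/2}$ and $k_a=a^\sharp\otimes1-1\otimes a^{\rm op}$. The common kernel of the $k_a$ is spanned by $e^{-h_x/2}$. Hence $n_x$ lies in the left ideal of $\Bl_x$ which they generate. By the first bound of Lemma~\ref{lem:g}, it suffices to show that
\begin{equation}
\label{eq:ka}
\pi_\Lambda(gk_ag^{-1})\Omega=\pi_\omega(B_\Lambda)\Omega-J\pi_\omega(A_\Lambda)^*\Omega\longrightarrow0,
\end{equation}
where $A_\Lambda=W^*aW$ and $B_\Lambda=W^*ga^\sharp g^{-1}W$.

By (\ref{eq:W}) and Lemma~\ref{lem:g}, these two sequences are bounded, and $\partial(A_\Lambda)$ and $\partial(B_\Lambda)$ are bounded by a fixed summable vector. By (\ref{eq:tele}) they are uniformly approximated by elements of finite-dimensional subalgebras. So they are relatively compact in $\Al$. Let $A,B$ be limits along a subsequence.

Since $WHW^*=N$, we have $B_\Lambda=\alpha^\Lambda_{i/2}(A_\Lambda)$. Therefore
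\[
\int e^{-t^2}\alpha_t^\Lambda(B_\Lambda)\,dt=\int e^{-(t-i/2)^2}\alpha_t^\Lambda(A_\Lambda)\,dt.
\]
By Proposition~\ref{pro:dyn} the same identity holds for $\alpha_t$, $A$ and $B$. Applied to $\Omega$, it reads
\[
e^{-(\log\Delta)^2/4}\pi_\omega(B)\Omega=e^{-(\log\Delta)^2/4}\Delta^{1/2}\pi_\omega(A)\Omega.
\]
The first factor is injective. Hence $\pi_\omega(B)\Omega=\Delta^{1/2}\pi_\omega(A)\Omega=J\pi_\omega(A)^*\Omega$. This holds for every convergent subsequence, which proves (\ref{eq:ka}).
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $\omega_1,\omega_2$ be KMS states, and let $A$ be self-adjoint and local. The corresponding states $\varphi_k=\langle\Omega_k,\pi_{k,\Lambda}(\cdot)\Omega_k\rangle$ satisfy $\varphi_k(WAW^*)=\omega_k(A)$. Apply Proposition~\ref{pro:compare} to $B=WAW^*$, and let $\Lambda\nearrow\Gamma$ with $\I$ fixed. By Lemma~\ref{lem:KMS} and (\ref{eq:W}),
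\[
|\omega_1(A)-\omega_2(A)|\le C\bigl\langle\sigma^\I,M^T\hat\kappa M^2\partial(A)\bigr\rangle.
\]
The second vector is summable and independent of $\I$. So the right side tends to $0$ as $\I\nearrow\Gamma$, and $\omega_1=\omega_2$.

By Proposition~\ref{pro:dyn}, every weak$*$ limit point of the Gibbs states of $H_\Lambda$ is a KMS state \cite[Proposition 6.2.15]{BR}. This gives existence and convergence.
\end{proof}

\subsection{Decay of Correlations}

\begin{proof}[Proof of Theorem B]
Let $\Bl(\Lambda)$ act on the Hilbert--Schmidt space $\Al(\Lambda)$. The common kernel of all $e_x$, $x\in\Lambda$, is spanned by $ge^{-h/2}=e^{-N/2}$. Let $\psi$ be this vector, normalized. Then $\omega_\Lambda(A)=\langle\psi,WAW^*\psi\rangle$ is the Gibbs state of $H_\Lambda$. For $A,B\in\Al(\Lambda)$,
\[
\omega_\Lambda(AB)-\omega_\Lambda(A)\omega_\Lambda(B)=\langle WA^*W^*\psi,(1-P)WBW^*\psi\rangle.
\]
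By Lemma~\ref{lem:g} and (\ref{eq:W}), $\|e_yWBW^*\psi\|\le64(M^2\partial(B))_y$, and likewise for $A^*$. Lemma~\ref{lem:HS} gives the assertion for $\omega_\Lambda$ with $D=64^2(M^2)^T\hat\kappa M^2$. Now let $\Lambda\nearrow\Gamma$. General $A,B$ are approximated by $E_\I(A),E_\I(B)$, and $E_\I$ does not increase any $\partial_x$.
\end{proof}

\subsection{Variational Principle}

\begin{cor}
Let $\Phi$ be translation covariant on $\Z^\nu$, with $\beta\|\Phi\|_D\le c$. Then $\omega$ is the only solution of the $(\Phi,\beta)$-variational principle.
\end{cor}

\begin{proof}
By \cite[Theorem B]{AM}, which holds for spin systems, every solution is a KMS state if the local elements form a core of the generator $\delta$ of $\alpha_t$. By the last section of \cite{AM}, an absolutely summable potential has the same solutions as the equivalent standard potential. It remains to check the core property.

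Let $\mathcal D$ be the space of all $A\in\Al$ with $\sum_x\partial_x(A)<\infty$. By Proposition~\ref{pro:dyn}, $\delta(A)=i\sum_X[\Phi(X),A]$ for local $A$. By (\ref{eq:tele}),
\[
\|\delta(A)\|\le2\sum_{X\ni0}\|\Phi(X)\|\cdot\sum_x\partial_x(A).
\]
For $A\in\mathcal D$, dominated convergence gives $\sum_x\partial_x(A-E_\I(A))\to0$. So $\mathcal D$ lies in the closure of the local elements in the graph norm. By Lemmas~\ref{lem:flow} and \ref{lem:comm}, used as in Proposition~\ref{pro:dyn}, $\mathcal D$ is invariant under $\alpha_t$. A dense invariant subspace of the domain of a generator is a core.
\end{proof}

\section{Discussion}

We list three questions which the present work leaves open.

\medskip\noindent
1. \underline{\bf The value of the constant}

We have made no attempt to optimize $c$. For interactions of a few sites and weak fields, the explicit criteria of \cite{BR,FU,DPV} give better temperatures. We do not know whether $c$ can be taken comparable to the classical value $1$.

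\medskip\noindent
2. \underline{\bf Inhomogeneous potentials}

In (\ref{eq:Dnorm}) the supremum over $x$ stands inside the sum over $n$, while the classical theorem allows it to stand outside. The two agree for translation covariant potentials. Our proof only needs the supremum to be taken separately on each range $q^j<|X|\le q^{j+1}$. To move it outside altogether, one would need seminorms depending on the site.

\medskip\noindent
3. \underline{\bf Fermion lattice systems}

The commuting squares of \cite{AM} are available for the CAR algebra, and the exchange of two copies of a site is implemented there by an even unitary. We therefore expect the normal form to carry over to even potentials. The arguments of \S\ref{sec:idem} and \S\ref{sec:KMS} would need a graded version, which we have not worked out.

\end{document}
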